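\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\wI}{\widetilde I_\alpha}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Boundedness of Fractional and Singular Integrals on
John--Nirenberg--Campanato Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B35; Secondary 47G40, 42B20, 46E35.\endgraf
{\it Key words and phrases.} John--Nirenberg space, fractional integral,
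Calder\'on--Zygmund operator, ball quasi-Banach function space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $JN_p$ be the space of John and Nirenberg, whose norm sums mean
oscillations over disjoint cubes. It has been an open question whether
fractional integrals and Calder\'on--Zygmund operators act boundedly on $JN_p$
and on the John--Nirenberg--Campanato spaces. We answer both parts. First, we
determine all pairs of admissible John--Nirenberg--Campanato spaces, with a
common polynomial degree, between which the fractional integral $I_\alpha$,
$\alpha\in(0,n)$, is bounded. In particular, if $p\in(1,n/\alpha)$ and
$1/q=1/p-\alpha/n$, then $I_\alpha$ maps $JN_p$ into $L^q$, and it maps $JN_p$
into $L^{q,r}$ if and only if $r>p$. We also prove a version of this theorem
for ball quasi-Banach function spaces. Second, no non-degenerate
Calder\'on--Zygmund operator is bounded on any admissible space with
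$p<\infty$, and the only homogeneous Fourier multipliers of these spaces are
the constants. The proofs rest on an estimate for oscillations along nested
cubes and on a construction of test functions indexed by a tree.
\end{abstract}

\section{Introduction}

In 1961, John and Nirenberg \cite{JN} introduced two spaces. One is
$\mathrm{BMO}$. The other, $JN_p$ with $p\in(1,\infty)$, consists of the
functions $f$ for which
$$\sup\sum_j|Q_j|\Big(\fint_{Q_j}|f-f_{Q_j}|\Big)^p<\infty,$$
where the supremum runs over all families of pairwise disjoint cubes. Modulo
constants, $L^p\subset JN_p\subset L^{p,\infty}$. Only in 2018 did Dafni et
al.\ \cite{DHKY} show that the first inclusion is strict. Tao et al.\
\cite{TYY} then added polynomials and a smoothness parameter and obtained the
John--Nirenberg--Campanato spaces, denoted here by $JN^\sigma_{p,q,s}$. This
scale contains the Campanato spaces and is closely related to the multivariate
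$BV$ spaces of Brudnyi \cite{Br}; see the survey \cite{TYYs}.

On several relatives of these spaces, the classical operators are well
understood. Let $X$ be a ball quasi-Banach function space in the sense of
Sawano et al.\ \cite{SHYY}. Zhang et al.\ \cite{ZHYY} introduced the ball
Campanato-type space $\mathcal L_{X,q,s,d}$, whose norm involves arbitrary
overlapping families of balls. Chen, Jia and Yang \cite{CJY} characterized the
boundedness of a modified fractional integral
$\wI:\mathcal L_{X^\beta,q,s,\beta d}\to\mathcal L_{X,q,s,d}$ by the condition
$|B|^{\alpha/n}\ls\|\one_B\|_X^{1-1/\beta}$ on balls. Jia et al.\
\cite{J1,J2} treated fractional and singular integrals when the cubes are
disjoint and congruent. These proofs bound the oscillation of the image on $Q$
by the oscillations of $f$ on the cubes $2^kQ$, and then use the stability of
the competing families under dilation.

General disjoint families have no such stability: the triples of the gaps of
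the Cantor set have unbounded overlap. Whether the maximal operator,
Calder\'on--Zygmund operators and fractional integrals are bounded on $JN_p$
and $JN^\sigma_{p,q,s}$ is recorded as an open question in
\cite[Section 1]{J1} and \cite{HTY}; see \cite{JYYZ} for Littlewood--Paley
operators. Kinnunen and Myyryl\"ainen \cite{KM} proved that the dyadic maximal
operator is bounded on dyadic $JN_p$, whereas the very recent preprint
\cite{BLO} shows that the Hardy--Littlewood and the sharp maximal operators do
not preserve $JN_p$ on a cube. As far as we know, the question has remained
open for fractional and singular integrals.

In this article, we settle it for both. For admissible parameters, we prove
that $\wI$ is bounded from $JN^{\sigma_1}_{p_1,q_1,s}$ to
$JN^{\sigma_2}_{p_2,q_2,s}$ if and only if
$$\sigma_2-\frac n{p_2}=\sigma_1-\frac n{p_1}+\alpha
\quad\text{and}\quad(p_1<p_2\ \text{ or }\ p_2=\infty),$$
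with one exception: if $n=1$ and $\sigma_1-1/p_1$ is a nonnegative integer,
only $p_2=\infty$ is possible (see Theorem \ref{main} below). Thus the theorem
of \cite{J1} for congruent cubes, in which $p_1=p_2$, has no counterpart here
for finite $p_1$. On the other hand, the Hardy--Littlewood--Sobolev theorem
holds in the strong form
$$I_\alpha:\ JN_p\to L^q\subset JN_q,\qquad \frac1q=\frac1p-\frac\alpha n>0$$
(see Theorem \ref{lorentz} below). For $n\ge2$ and spaces $X$ with a lower
estimate, we show that the domain in the theorem of \cite{CJY} can be enlarged
to the space defined by disjoint cubes (see Theorem \ref{ball} below).
Finally, when $p<\infty$, no non-degenerate Calder\'on--Zygmund operator and no
nonconstant homogeneous multiplier is bounded on $JN^\sigma_{p,q,s}$ (see
Theorem \ref{sing} below). This covers the Hilbert and the Riesz transforms.

The key to the positive results is that $\ell^p$ control of the oscillations
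over disjoint cubes implies $\ell^r$ control over \emph{all} dyadic cubes for
every $r>p$ (see Theorem \ref{emb} below). We take the idea of combining dyadic
rings with a count of paths in a tree from the work of Cohen et al.\
\cite{CDPX} on $BV$ and its extension by Brudnyi \cite{Br}. The negative
results use Cantor-type functions, in the spirit of the example in \cite{DHKY}.
Ours are arranged so that a nonlocal operator moves part of the oscillation of
every generation into pairwise disjoint gaps.

The article has four further sections. Section \ref{s2} collects the
definitions and the assumptions on $X$. Section \ref{s3} treats fractional
integrals and Section \ref{s4} singular integrals. Section \ref{s5} applies
the results to Lorentz spaces, the John--Nirenberg inequality, mixed-norm
Lebesgue spaces and Morrey spaces.

We end with some notation. Function spaces are over $\rn$,
$\zz_+:=\{0,1,\ldots\}$, and $\Ps$ is the space of polynomials of degree at
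most $s$. A cube $Q$ is half-open with edges parallel to the axes, and has
center $c_Q$ and edge length $\ell_Q$. Its concentric dilate is $tQ$, and its
\emph{children} are the $2^n$ cubes obtained by bisection. We put
$Q_*:=[-\frac12,\frac12)^n$. A \emph{packing} is a finite family of pairwise
disjoint cubes. We write $\mathcal M$ for the Hardy--Littlewood maximal
operator, and $A\ls B$ if $A\le CB$ with $C$ depending only on fixed
parameters.

\section{Preliminaries}\label{s2}

Fix $s\in\zz_+$. For $f\in L^1_\loc$, a bounded set $A$ of positive measure, a
cube $Q$ and $q\in[1,\infty)$, let
$$e(f,A):=\min_{\pi\in\Ps}\int_A|f-\pi|,\qquad
E_q(f,Q):=\inf_{\pi\in\Ps}\Big(\fint_Q|f-\pi|^q\Big)^{1/q},\qquad E:=E_1,$$
and let $\pi_A$ be a minimizer for $e(f,A)$. These quantities are seminorms in
$f$, and $e(f,A)$ increases with $A$. All norms on $\Ps$ are equivalent. Hence,
if $A,A'\subset Q$ and $A\cap A'$ contains a cube of edge length $\ell_Q/8$,
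then
\begin{equation}\label{glue}
\|\pi_A-\pi_{A'}\|_{L^\infty(Q)}\ls|Q|^{-1}\,[e(f,A)+e(f,A')].
\end{equation}
We also use the one-third trick (see \cite{HLP}): there are $3^n$ dyadic grids
such that each cube $Q$ lies in a cube $R$ of one of them with
$\ell_R\le6\ell_Q$. In this case $E(f,Q)\le6^nE(f,R)$.

\begin{definition}
Let $p\in[1,\infty]$, $q\in[1,\infty)$, $\sigma\in[0,\infty)$ and
$\tau:=\sigma-n/p$. The \emph{John--Nirenberg--Campanato space}
$JN^\sigma_{p,q,s}$ consists of all $f\in L^q_\loc$, modulo $\Ps$, such that
$$\|f\|_{JN^\sigma_{p,q,s}}:=\sup_{\text{packings }\mathcal Q}
\big\|\{\ell_Q^{-\tau}E_q(f,Q)\}_{Q\in\mathcal Q}\big\|_{\ell^p}<\infty.$$
The space is called \emph{admissible} if $\sigma<s+1$ and $\tau>-n/q$.
\end{definition}

\begin{remark}
Up to equivalence of norms, this is the space $JN_{(p,q,s)_{\sigma/n}}$ of
\cite{TYY}, and $JN_p=JN^0_{p,1,0}$. The norm is translation invariant, and
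$\|f(t\cdot)\|=t^\tau\|f\|$. Testing on small and on large cubes shows that
$\sigma\le s+1$ and $\tau\ge-n/q$ whenever the space contains $C_c^\infty$.
Admissibility leaves out only the two cases of equality.
\end{remark}

When the parameters are fixed, we write
$$\omega(f,Q):=\ell_Q^{-\tau}E(f,Q)=\ell_Q^{-\tau-n}e(f,Q),\qquad
V(f,Q):=\sup_{\mathcal Q}\sum_{R\in\mathcal Q}\omega(f,R)^p,$$
where, in the second definition, $p<\infty$ and $\mathcal Q$ runs over the
packings inside $Q$. We omit $f$ when it is understood. For every packing
$\mathcal Q$,
\begin{equation}\label{super}
\sum_{Q\in\mathcal Q}V(f,Q)\le\|f\|^p_{JN^\sigma_{p,1,s}}.
\end{equation}
The next lemma is a form of the John--Nirenberg inequality (compare
\cite{TYY}). We include its standard proof, which follows the local oscillation
method of Lerner \cite{Le}.

\begin{lemma}\label{jn}
\begin{enumerate}
\item[\rm(i)] Let $q\in[1,\infty)$, let $Q_0$ be a cube and let $f\in L^1(Q_0)$.
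There are a family $\mathcal S$ of dyadic subcubes of $Q_0$ and disjoint sets
$G_Q\subset Q$, $Q\in\mathcal S$, such that $|G_Q|\ge|Q|/2$ and
$$|Q_0|\,E_q(f,Q_0)^q\ls\sum_{Q\in\mathcal S}|G_Q|\,E(f,Q)^q.$$
\item[\rm(ii)] An admissible space $JN^\sigma_{p,q,s}$ equals
$JN^\sigma_{p,1,s}$, with equivalent norms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Select the maximal dyadic $Q_i\subset Q_0$ with
$\fint_{Q_i}|f-\pi_{Q_0}|>2E(f,Q_0)$, and let
$G_{Q_0}:=Q_0\setminus\bigcup_iQ_i$. Then $|G_{Q_0}|\ge|Q_0|/2$ and
$|f-\pi_{Q_0}|\le2E(f,Q_0)$ almost everywhere on $G_{Q_0}$. By maximality,
$\|\pi_{Q_i}-\pi_{Q_0}\|_{L^\infty(Q_i)}\ls E(f,Q_0)$. Iteration gives
$|f-\pi_{Q_0}|\ls\sum_{\mathcal S}E(f,Q)\one_Q$ almost everywhere on $Q_0$.
Pair this with $0\le g\in L^{q'}$ and use $\int_Qg\ls\int_{G_Q}\mathcal Mg$.

(ii) Let $f^\sharp:=\sup_QE(f,Q)\one_Q$, where $Q$ runs over the dyadic
subcubes of $Q_0$. By (i), $E_q(f,Q_0)^q\ls\fint_{Q_0}(f^\sharp)^q$. If
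$p=\infty$, then $\tau\ge0$ and the claim follows. If $p<\infty$, admissibility
provides a finite $r\ge p$ with $r>q$ and $n+\tau r\ge0$. Each packing inside
$Q_0$ satisfies
$$\sum|Q|E(f,Q)^r=\sum\ell_Q^{n+\tau r}\omega(Q)^r
\le|Q_0|\big[\ell_{Q_0}^\tau V(Q_0)^{1/p}\big]^r.$$
Applied to the maximal cubes with $E(f,Q)>t$, this gives the same bound for
$t^r|\{f^\sharp>t\}|$. Since $r>q$, we obtain
$E_q(f,Q_0)\ls\ell_{Q_0}^\tau V(Q_0)^{1/p}$. Now use \eqref{super}.
\end{proof}

\begin{definition}[\cite{SHYY}]
A quasi-normed space $X$ of measurable functions is a \emph{ball quasi-Banach
function space} if it contains the characteristic functions of balls,
$|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$, and $0\le f_k\uparrow f$ implies
$\|f_k\|_X\uparrow\|f\|_X$. For $\beta>0$, the space $X^\beta$ is given by
$\|f\|_{X^\beta}:=\||f|^\beta\|_X^{1/\beta}$.
\end{definition}

\begin{definition}\label{defX}
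Let $X$ be such a space and $d\in(0,\infty)$. For $f\in L^1_\loc$, let
$$\|f\|_{\mathcal L_{X,1,s,d}}:=\sup
\Big\|\Big(\sum_j\lambda_j^d\one_{Q_j}\Big)^{1/d}\Big\|_X^{-1}
\sum_j\lambda_j\,e(f,Q_j),$$
the supremum being over all finite families of cubes and all $\lambda_j>0$.
The supremum over packings only, which does not depend on $d$, is denoted by
$\|f\|_{JN_{X,s}}$. The spaces $\mathcal L_{X,1,s,d}\subset JN_{X,s}$ consist
of the functions, modulo $\Ps$, for which these quantities are finite.
\end{definition}

For example, $JN_{L^{p'},0}=JN_p$. The first of our two assumptions is the
Fefferman--Stein inequality, which is also assumed in \cite{CJY}. The second
is a lower estimate.

\begin{assumption}\label{A1}
There is a $p_-\in(0,\infty)$ such that, for all $r\in(0,p_-)$ and
$u\in(1,\infty)$,
$$\Big\|\Big(\sum_j(\mathcal Mg_j)^u\Big)^{1/u}\Big\|_{X^{1/r}}
\ls\Big\|\Big(\sum_j|g_j|^u\Big)^{1/u}\Big\|_{X^{1/r}}.$$
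\end{assumption}

\begin{assumption}\label{A2}
There is a $v\in(0,\infty)$ such that
$\sum_j\|g_j\|_X^v\ls\|\sum_jg_j\|_X^v$ for every finite family of disjointly
supported functions $g_j$.
\end{assumption}

\begin{remark}
Let $t\ge1$ and $0<r<\min\{d,p_-\}$. Since $\one_{tQ}\ls t^n\mathcal M\one_Q$,
Assumption \ref{A1} with $u=d/r$ gives
\begin{equation}\label{dil}
\Big\|\Big(\sum_j\lambda_j^d\one_{tQ_j}\Big)^{1/d}\Big\|_X\ls t^{n/r}
\Big\|\Big(\sum_j\lambda_j^d\one_{Q_j}\Big)^{1/d}\Big\|_X.
\end{equation}
In particular, cubes may be replaced by balls in the definition of
$\mathcal L_{X,1,s,d}$, which is therefore the space of \cite{ZHYY,CJY}.
\end{remark}

\section{Fractional Integrals}\label{s3}

Subsection \ref{s31} contains the classification on the spaces
$JN^\sigma_{p,q,s}$, and Subsection \ref{s32} the theorem for general $X$.

\subsection{Boundedness of Fractional Integrals on $JN^\sigma_{p,q,s}$}\label{s31}

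Let $\alpha\in(0,n)$, $k_\alpha(x):=|x|^{\alpha-n}$,
$I_\alpha g:=k_\alpha*g$ and $\theta:=s+1-\alpha$. We use the kernel of
\cite{J1,CJY}, but for the whole range of $\alpha$.

\begin{definition}
If $g\in L^1_\loc$ satisfies
\begin{equation}\label{growth}
\int_{\rn}|g(y)|(1+|y|)^{-n-\theta}\,dy<\infty,
\end{equation}
its \emph{modified fractional integral} is
$$\wI g(x):=\int_{\rn}\Big[k_\alpha(x-y)-\one_{\{|y|\ge1\}}\sum_{|\gamma|\le s}
\frac{\partial^\gamma k_\alpha(-y)}{\gamma!}x^\gamma\Big]g(y)\,dy.$$
\end{definition}

By Taylor's formula, $\wI g\in L^1_\loc$, and a change of the center of the
expansion or of the cut-off changes $\wI g$ only by an element of $\Ps$. Thus,
modulo $\Ps$, the operator commutes with translations, satisfies
$\wI(g(t\cdot))=t^{-\alpha}(\wI g)(t\cdot)$, and agrees with $I_\alpha$ on
compactly supported functions. We say that $\wI f$ is \emph{defined} if
$f+\Ps$ contains a function $g$ satisfying \eqref{growth}, and we then put
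$\wI f:=\wI g$. By (i) below, this is unambiguous modulo $\Ps$.

\begin{proposition}\label{tail}
\begin{enumerate}
\item[\rm(i)] If $\pi\in\Ps$ satisfies \eqref{growth}, then $\wI\pi\in\Ps$.
\item[\rm(ii)] Let $\kappa<\theta$. If the series in \eqref{taile} converges
for every cube $Q$, then $\wI f$ is defined and
\begin{equation}\label{taile}
E(\wI f,Q)\ls\ell_Q^\alpha\sum_{j=0}^\infty2^{-j\kappa}E(f,2^jQ).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The polynomials in question are spanned by the monomials $y^\gamma$ with
$|\gamma|<\theta$. Fix $\nu$ with $|\nu|=s+1$. The distributions
$\partial^\nu\wI\pi$ form a finite-dimensional translation invariant space, so
they are smooth functions. The function $\partial^\nu\wI(y^\gamma)$ is
homogeneous of degree $|\gamma|-\theta<0$, and hence it vanishes.

(ii) Let $E_j:=E(f,2^jQ)$ and write
$\pi_{2^jQ}=\sum_{|\gamma|\le s}a_{j,\gamma}((x-c_Q)/\ell_Q)^\gamma$. By
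\eqref{glue}, $|a_{j,\gamma}-a_{j-1,\gamma}|\ls2^{-j|\gamma|}E_j$. Let $\pi$
be the polynomial whose coefficients in this basis are $a_{0,\gamma}$ for
$|\gamma|<\theta$ and $\lim_ja_{j,\gamma}$ for $|\gamma|\ge\theta$. The limits
exist because $\theta>\kappa$. For $g:=f-\pi$,
$$\fint_{2^kQ}|g|\ls E_k+\sum_{|\gamma|<\theta}\sum_{j\le k}2^{(k-j)|\gamma|}E_j
+\sum_{\theta\le|\gamma|\le s}\sum_{j>k}2^{(k-j)|\gamma|}E_j.$$
Therefore
\begin{equation}\label{avg}
\sum_{k\ge0}2^{-k\theta}\fint_{2^kQ}|g|\ls\sum_{j\ge0}(j+1)2^{-j\theta}E_j
\ls\sum_{j\ge0}2^{-j\kappa}E_j,
\end{equation}
and $g$ satisfies \eqref{growth}. Expand the kernel at $c_Q$. On $Q$, and
modulo $\Ps$, the function $\wI g$ is the sum of $I_\alpha(g\one_{2Q})$ and a
function bounded by
$C\ell_Q^{s+1}\int_{\rn\setminus2Q}|g(y)||y-c_Q|^{-n-\theta}\,dy$. The mean
modulus of each over $Q$ is at most $C\ell_Q^\alpha$ times the left side of
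\eqref{avg}.
\end{proof}

We can now state the classification. Here $\tau_i:=\sigma_i-n/p_i$, and
$\omega_i$ denotes $\omega$ formed with $\tau_i$.

\begin{theorem}\label{main}
Let $\alpha\in(0,n)$, and let $JN^{\sigma_1}_{p_1,q_1,s}$ and
$JN^{\sigma_2}_{p_2,q_2,s}$ be admissible. Then $\wI$ is defined on the first
space and bounded from it to the second if and only if $\tau_2=\tau_1+\alpha$
and one of the following holds:
\begin{enumerate}
\item[\rm(a)] $p_2=\infty$;
\item[\rm(b)] $p_1<p_2<\infty$ and $n\ge2$;
\item[\rm(c)] $p_1<p_2<\infty$, $n=1$ and $\tau_1\notin\zz_+$.
\end{enumerate}
In every other case, the inequality already fails for bounded functions with
compact support.
\end{theorem}

We begin with the sufficiency, which rests on the following embedding.

\begin{theorem}\label{emb}
Let $JN^\sigma_{p,1,s}$ be admissible and $p<r<\infty$. Assume that $n\ge2$ or
$\tau\notin\zz_+$. Then, for every dyadic grid $\mathcal D$,
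$$\Big(\sum_{Q\in\mathcal D}\omega(f,Q)^r\Big)^{1/r}\ls\|f\|_{JN^\sigma_{p,1,s}}.$$
\end{theorem}

Its proof needs three lemmas. A \emph{path} is a sequence of cubes
$Q_0\supset\cdots\supset Q_N$ in which each cube is a child of the preceding
one. The first lemma replaces a path by cubes of bounded overlap.

\begin{lemma}\label{ring}
Let $Q_0\supset\cdots\supset Q_N$ be a path. If $n=1$, assume that all the
$Q_j$ have a common endpoint. Then there are families $\mathcal W_j$ of at most
$7^n$ subcubes of $Q_j$, of edge length at least $\ell_{Q_j}/4$, such that the
cubes of $\mathcal W_0,\ldots,\mathcal W_N$ can be split into $2\cdot7^n$
packings and, for all $f\in L^1_\loc$ and $0\le k\le N$,
\begin{equation}\label{ringe}
e(f,Q_k)\ls\sum_{j=k}^N\sum_{W\in\mathcal W_j}e(f,W).
\end{equation}
\end{lemma}

\begin{proof}
Put $Q_j:=\emptyset$ for $j>N$, $A_j:=Q_j\setminus Q_{j+2}$ and
$e_j:=e(f,A_j)$. For $j\ge N-1$, let $\mathcal W_j:=\{Q_j\}$. For $j\le N-2$,
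divide $Q_j$ into $4^n$ equal cells, so that $A_j$ is the union of all cells
but one. Let $\mathcal W_j$ consist of the cells of $A_j$ and, for any two of
them with a common face, the cube of the same size centered at the center of
that face. Then $\#\mathcal W_j\le7^n$. The cubes of $\mathcal W_j$ lie in
$A_j$, and $A_i\cap A_j=\emptyset$ for $|i-j|\ge2$. This gives the splitting
into packings.

Any two cells of $A_j$ are joined by a sequence of cells of $A_j$ in which
neighbors have a common face. This is where the hypothesis for $n=1$ is used.
Applying \eqref{glue} along such sequences gives
$e_j\ls\sum_{W\in\mathcal W_j}e(f,W)$. Moreover, for $j<N$, the set
$A_j\cap A_{j+1}$ contains a cube of edge length $\ell_{Q_j}/4$, so \eqref{glue}
applies to this pair as well. Consequently,
$$\int_{Q_k}|f-\pi_{A_k}|\le\sum_{j=k}^N\int_{Q_j\setminus Q_{j+1}}|f-\pi_{A_j}|
+\sum_{j=k}^{N-1}\int_{Q_{j+1}}|\pi_{A_{j+1}}-\pi_{A_j}|\ls\sum_{j=k}^Ne_j,$$
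which proves \eqref{ringe}.
\end{proof}

\begin{lemma}\label{path}
Under the assumptions of Theorem \ref{emb}, every path satisfies
$\sum_{k=0}^N\omega(Q_k)^p\ls V(Q_0)$, with a constant independent of $N$.
\end{lemma}

\begin{proof}
If Lemma \ref{ring} applies, then
$\omega(Q_k)\ls\sum_{j\ge k}2^{-(j-k)(\tau+n)}\sum_{W\in\mathcal W_j}\omega(W)$.
Since $\tau+n>0$, Young's inequality gives the claim.

It remains to treat a general path when $n=1$ and $\tau\notin\zz_+$. Let
$\ell_k:=\ell_{Q_k}$, let $x_0$ be the center of $Q_N$, and let $a$ be an
endpoint of $Q_0$ nearest to $x_0$. If $k\ge1$ and $\ell_k>|x_0-a|$, then $Q_k$
lies in the subinterval of $Q_0$ of length $2\ell_k$ with endpoint $a$. These
subintervals form a path with a common endpoint, so such $k$, together with
$k=0$, contribute at most $CV(Q_0)$.

The remaining indices, if there are any, form a range $k_0\le k\le N$. For
them, $Q_k\subset J_k:=[x_0-\ell_k,x_0+\ell_k)\subset Q_0$. Let $J_k^\pm$ be
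the halves of $J_k$ and $u_k:=\omega(J_k^+)+\omega(J_k^-)$. By the case of a
common endpoint, $\sum_ku_k^p\ls V(Q_0)$. Write
$$\pi_{J_k^+}-\pi_{J_k^-}=\sum_{i=0}^sb_{k,i}(x-x_0)^i,\qquad
w_{k,i}:=\ell_k^{i-\tau}|b_{k,i}|.$$
Approximating $f$ on $J_k$ by $\pi_{J_k^+}$ gives
\begin{equation}\label{two}
\omega(Q_k)\ls\omega(J_k)\ls u_k+\sum_{i=0}^sw_{k,i}.
\end{equation}
By \eqref{glue} for the pairs $(J_k^\pm,J_k)$ and $(J_{k+1}^\pm,J_k^\pm)$,
$$w_{k,i}\ls\omega(J_k)\le V(Q_0)^{1/p},\qquad
|w_{k+1,i}-2^{\tau-i}w_{k,i}|\ls u_k.$$
Taking $\ell^p$ norms over $k_0\le k<N$ in the last inequality, we find that
$$|1-2^{\tau-i}|\Big(\sum_{k=k_0}^Nw_{k,i}^p\Big)^{1/p}
\ls\Big(\sum_ku_k^p\Big)^{1/p}+w_{k_0,i}+w_{N,i}\ls V(Q_0)^{1/p}.$$
As $\tau\ne i$, this and \eqref{two} prove the lemma.
\end{proof}

Call a finite subfamily of a dyadic grid \emph{unbranched} if it is contained
in a union of paths whose largest cubes are pairwise disjoint. The next lemma
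is the familiar centroid path decomposition of a tree.

\begin{lemma}\label{split}
A finite subfamily $\mathcal F$ of a dyadic grid with $L\ge1$ minimal cubes is a
union of at most $1+\log_2L$ unbranched families.
\end{lemma}

\begin{proof}
Let $L(Q)$ be the number of minimal cubes inside $Q$, and let
$\mathcal F_i:=\{Q\in\mathcal F:2^i\le L(Q)<2^{i+1}\}$ for $0\le i\le\log_2L$.
No cube of $\mathcal F_i$ contains two disjoint cubes of $\mathcal F_i$. Hence
the cubes of $\mathcal F_i$ inside a maximal one lie on a single path that
starts at this maximal cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
Let $\|f\|_{JN^\sigma_{p,1,s}}=1$, so that $\omega\le1$. Fix $j\in\zz_+$ and a
finite family $\mathcal F\subset\mathcal D$ on which
$2^{-j-1}<\omega\le2^{-j}$. Its minimal cubes form a packing, so there are at
most $2^{(j+1)p}$ of them. By Lemma \ref{path} and \eqref{super}, the sum of
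$\omega^p$ over any unbranched family is at most $C$. Lemma \ref{split} now
gives $\sum_{Q\in\mathcal F}\omega(Q)^p\ls j+1$. Therefore
$\sum_{Q\in\mathcal D}\omega(Q)^r\ls\sum_j(j+1)2^{-j(r-p)}\ls1$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
By Lemma \ref{jn}(ii), we may take $q_1=q_2=1$. Let $f$ have norm $1$ and
choose $\kappa\in(\sigma_2-\alpha,\theta)$. Then $\kappa-\tau_1>n/p_2$. Since
$\omega_1(f,\cdot)\le1$, Proposition \ref{tail} applies and gives
$$\omega_2(\wI f,Q)\ls\sum_{j\ge0}2^{-j(\kappa-\tau_1)}\omega_1(f,2^jQ).$$
This settles (a). In cases (b) and (c), let $\mathcal Q$ be a packing. Enclose
each $2^jQ$, $Q\in\mathcal Q$, in a cube $R$ of one of the $3^n$ grids with
$\ell_R\le6\cdot2^j\ell_Q$. For fixed $j$, each $R$ arises from at most
$(6\cdot2^j)^n$ cubes of $\mathcal Q$. Theorem \ref{emb} with $r=p_2$ yields
$$\Big(\sum_{Q\in\mathcal Q}\omega_1(f,2^jQ)^{p_2}\Big)^{1/p_2}\ls2^{jn/p_2}.$$
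Minkowski's inequality and summation in $j$ complete the proof.
\end{proof}

We turn to the necessity. Given $\tau$, a function $\phi$ and a cube $P$, let
$$\phi_P(x):=\ell_P^\tau\,\phi\big((x-c_P)/\ell_P\big).$$
The following proposition places $N$ generations of bumps, each of total mass
one, in a function whose norm does not grow with $N$.

\begin{proposition}\label{tree}
Let $JN^\sigma_{p,q,s}$ be admissible with $p<\infty$. Let $\rho\in(0,1)$ and
$\phi\in C_c^\infty$ with $\supp\phi\subset\frac\rho2Q_*$. There is a constant
$C$ such that, for every integer $N\ge1$ and every $\Lambda\ge2$, one can find
a finite family $\mathcal T$ of cubes and numbers $m_P\in(0,1]$ with the
following properties:
\begin{enumerate}
\item[\rm(i)] $\sum_{P\in\mathcal T}m_P=N$, and $\#\mathcal T$ does not depend
on $\Lambda$;
\item[\rm(ii)] the sets $P\setminus\rho P$, $P\in\mathcal T$, are pairwise
disjoint;
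\item[\rm(iii)] the edge lengths of distinct cubes of $\mathcal T$ differ by a
factor of at least $\Lambda$;
\item[\rm(iv)] for all signs $\epsilon_P=\pm1$, the function
$f_\epsilon:=\sum_{P\in\mathcal T}\epsilon_Pm_P^{1/p}\phi_P$ satisfies
$\|f_\epsilon\|_{JN^\sigma_{p,q,s}}\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $q=1$. The numbers $a:=s+1-\sigma$ and $b:=\tau+n$ are positive.
Taylor's formula and the bound $\|\phi_P\|_{L^1}\ls\ell_P^{\tau+n}$ give
\begin{equation}\label{bump}
\omega(\phi_P,Q)\ls\min\big\{(\ell_Q/\ell_P)^{n/p+a},\,(\ell_P/\ell_Q)^b\big\}.
\end{equation}
Choose $h\in(0,\rho/16)$ with $Nh^a\le1$. Let
$Z:=h\zz^n\cap(-\rho/2,\rho/2)^n$ and $K:=\#Z\le(2/h)^n$. Then choose $L\ge1$
with $NK^NL^{-b}\le1$.

Generation $0$ consists of $Q_*$. Each cube $P$ of generation $k<N$ has $K$
successors, centered at the points of $c_P+\ell_PZ$; these make up generation
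$k+1$. We choose the edge lengths one at a time, generation by generation, so
small that each successor of $P$ lies in $\rho P$ and each new edge length is
smaller than all earlier ones by a factor of at least $\max\{\Lambda,L/h\}$.
In particular, the successors of $P$ have edge length at most $h\ell_P$, and
the cubes of each generation are disjoint. Put $m_P:=K^{-k}$ in generation $k$,
and let $\mathcal T$ consist of the generations $0,\ldots,N-1$. Then
(i)--(iii) hold. Let $\mu$ be the probability measure with mass $K^{-N}$ at the
center of each cube of generation $N$, so that $\mu(P)=m_P$ in all generations.

Let $\mathcal Q$ be a packing. For $Q\in\mathcal Q$, we have
$$\omega(f_\epsilon,Q)\le\sum_Pm_P^{1/p}\omega(\phi_P,Q)=S_1(Q)+S_2(Q)+S_3(Q).$$
Here $P$ runs over the cubes of $\mathcal T$ for which $Q$ meets $\frac\rho2P$,
and the three sums correspond to $\ell_Q<4h\ell_P$, to
$4h\ell_P\le\ell_Q\le L\ell_P$, and to $\ell_Q>L\ell_P$.

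In $S_1(Q)$ we have $Q\subset P$, so each generation contributes at most one
term. By \eqref{bump}, the $p$-th power of the $\ell^p(\mathcal Q)$ norm of the
contribution of one generation is at most
$Ch^{ap}\sum_Pm_P\sum_{Q\subset P}|Q|/|P|\le Ch^{ap}$. Hence
$\|S_1\|_{\ell^p(\mathcal Q)}\ls Nh^a\le1$.

For each $P$, at most $3^n$ cubes of $\mathcal Q$ are larger than $P$ and meet
it. Hence $\|S_3\|_{\ell^p(\mathcal Q)}\ls\#\mathcal T\,L^{-b}\le1$.

By the choice of the edge lengths, $S_2(Q)$ has at most one term, say that of
$P$. Let $t:=\min\{\ell_Q,\rho\ell_P/4\}\ge4h\ell_P$. The cube $Q$ contains a
cube $Q'$ of edge length $t$ that meets $\frac\rho2P$, and $Q'$ lies in the
interior of $\rho P$. The cube $\frac12Q'$ contains at least
$(t/(4h\ell_P))^n$ points of $c_P+\ell_PZ$, and the successors centered at
these points lie in $Q'$. Together with \eqref{bump}, this gives
$$\mu(Q)\ge\frac{m_P}K\Big(\frac t{4h\ell_P}\Big)^n
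\gtrsim m_P\min\{1,\ell_Q/\ell_P\}^n\gtrsim S_2(Q)^p.$$
Thus $\|S_2\|^p_{\ell^p(\mathcal Q)}\ls\sum_{Q\in\mathcal Q}\mu(Q)\le1$. None
of the constants depends on $N$ or $\Lambda$, so (iv) follows.
\end{proof}

We call a map $T:C_c^\infty\to L^1_\loc$ \emph{invariant of order $\alpha$} if
it commutes with translations and satisfies $T(tg)=tTg$ and
$T(g(t\cdot))=t^{-\alpha}(Tg)(t\cdot)$ for all $t>0$.

\begin{lemma}\label{obst}
\begin{enumerate}
\item[\rm(i)] Let $JN^{\sigma_1}_{p_1,q_1,s}$ and $JN^{\sigma_2}_{p_2,q_2,s}$
be admissible with $p_2\le p_1<\infty$. Let $\rho$ and $\phi$ be as in
Proposition \ref{tree}, form $\phi_P$ with $\tau_1$, and let
$T:C_c^\infty\to L^1_\loc$ be linear. Suppose that, for some $c>0$, every cube
$P$ has a subcube $R_P\subset P\setminus\rho P$ with
$\omega_2(T\phi_P,R_P)\ge c$. Then $T$ is unbounded from the norm of the first
space to that of the second.
\item[\rm(ii)] Let $T$ be invariant of order $\alpha\ge0$ and
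$\psi\in C_c^\infty$. Suppose that $T\psi\in L^r$ for some $r\in[1,\infty)$
and that $T\psi$ is not compactly supported. Then there are $\rho\in(0,1)$, a
dilate $\phi$ of $\psi$ supported in $\frac\rho2Q_*$, and a cube
$R\subset Q_*\setminus\rho Q_*$ such that, with $R_P:=c_P+\ell_PR$,
\begin{equation}\label{gap}
E(T\phi_P,R_P)=\ell_P^{\tau+\alpha}E(T\phi,R)>0\quad\text{for every cube }P.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $f_\epsilon$ from Proposition \ref{tree}, and let $\mathbb E$ denote
the average over all signs. Then
\begin{equation}\label{signs}
m_P^{1/p_1}T\phi_P=\mathbb E(\epsilon_PTf_\epsilon).
\end{equation}
The cubes $R_P$, $P\in\mathcal T$, form a packing. By convexity,
$$\mathbb E\|Tf_\epsilon\|^{p_2}_{JN^{\sigma_2}_{p_2,q_2,s}}
\ge\sum_P\mathbb E\,\omega_2(Tf_\epsilon,R_P)^{p_2}
\ge c^{p_2}\sum_Pm_P^{p_2/p_1}\ge c^{p_2}N,$$
while the norms of the $f_\epsilon$ stay bounded.

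(ii) Choose $t$ with $\supp\psi\subset\frac t2Q_*$. Suppose that $E(T\psi,R)=0$
for every cube $R$ disjoint from $tQ_*$. Then $T\psi$ is a polynomial on each
half-space $\{\pm x_i>t/2\}$. Being in $L^r$, it vanishes on all of them, a
contradiction. So $E(T\psi,R)>0$ for one such $R$. Now dilate until $R$ and
$tQ_*$ both lie in $Q_*$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
Assume that the inequality holds for bounded functions with compact support.
If $g$ and $\nabla^{s+1}g$ are bounded by $C$, then
\begin{equation}\label{smooth}
E(g,Q)\ls\min\{1,\ell_Q^{s+1}\}\le\ell_Q^{\sigma_1}.
\end{equation}
By this and Proposition \ref{tree} with $N=1$, the first space contains
$C_c^\infty$. Fix a nonzero $\psi\in C_c^\infty$ with $\psi\ge0$. Then
$I_\alpha\psi$ is positive and lies in $L^r$ for large $r$, so Lemma
\ref{obst}(ii) provides $\rho$, $\phi$ and $R$. Testing on $\phi(t\cdot)$ gives
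$t^{\tau_2-\alpha}\ls t^{\tau_1}$ for all $t>0$. Hence $\tau_2=\tau_1+\alpha$.
From now on, let $p_2<\infty$.

The case $p_2\le p_1<\infty$ is excluded by \eqref{gap} and Lemma
\ref{obst}(i). If $p_1=\infty$, take distinct $z_1,\ldots,z_N\in\zz^n$ and
$g_\epsilon:=\sum_i\epsilon_i\phi(\cdot-z_i)$. By \eqref{smooth}, these
functions have uniformly bounded norms. Averaging over the signs on the cubes
$z_i+R$ shows that the norm of some $I_\alpha g_\epsilon$ is at least
$cN^{1/p_2}$, again a contradiction. Thus $p_1<p_2$.

Finally, suppose that $n=1$ and $m:=\tau_1\in\zz_+$. Take $\eta\in C_c^\infty$
with $\eta\ge0$ and $\eta=1$ on $[0,1]$, and let
$f(x):=x^m\eta(x)\one_{(0,\infty)}(x)$. At most one interval of a packing has
$0$ in its interior, and on it $\omega_1\ls1$. On each of the others, $f$
agrees with $0$ or with the test function $x^m\eta(x)$. Hence $f$ belongs to
the first space. For $x\in[-1,0)$,
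$$(I_\alpha f)^{(s+1)}(x)=c\int_0^\infty y^m\eta(y)(y-x)^{\alpha-s-2}\,dy
\gtrsim|x|^{m+\alpha-s-1},$$
where $c>0$. Let $J_k:=[-2^{1-k},-2^{-k})$ for $k\ge1$. Pairing $I_\alpha f$
with the derivative of order $s+1$ of a nonnegative bump adapted to $J_k$ gives
$E(I_\alpha f,J_k)\gtrsim2^{-k(m+\alpha)}$. Thus
$\omega_2(I_\alpha f,J_k)\gtrsim1$ on infinitely many disjoint intervals, and
$I_\alpha f$ is not in the second space. So (b) or (c) must hold.
\end{proof}

\subsection{Boundedness of Fractional Integrals on $JN_{X,s}$}\label{s32}

The next theorem has the same target space and the same condition as the main
theorem of \cite{CJY}, but its domain $JN_{X^\beta,s}$ contains
$\mathcal L_{X^\beta,1,s,\beta d}$. Theorem \ref{morrey} shows that Assumption
\ref{A2} cannot be omitted.

\begin{theorem}\label{ball}
Let $n\ge2$, and let $X$ satisfy Assumptions \ref{A1} and \ref{A2}. Let
$\alpha\in(0,n)$, $\beta\in(1,\infty)$, $d\in(0,1/\beta]$ and
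$n+s+1>n/\min\{d,p_-\}$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $|Q|^{\alpha/n}\ls\|\one_Q\|_X^{1-1/\beta}$ for all cubes $Q$;
\item[\rm(ii)] $\wI$ is defined on $JN_{X^\beta,s}$ and bounded from it to
$\mathcal L_{X,1,s,d}$;
\item[\rm(iii)] $\wI$ is defined on $JN_{X^\beta,s}$ and bounded from it to
$JN_{X,s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $r\in(0,\min\{d,p_-\})$ with $n+s+1>n/r$. Clearly (ii) implies (iii).

Assume (i), and let $\|f\|_{JN_{X^\beta,s}}=1$. We first show that, for an
unbranched family $\mathcal C$ and numbers $\mu_Q\ge0$,
\begin{equation}\label{unb}
\sum_{Q\in\mathcal C}\mu_Q\,e(f,Q)\ls
\Big\|\sum_{Q\in\mathcal C}\mu_Q\one_Q\Big\|_{X^\beta}.
\end{equation}
Put $\mu_Q:=0$ on the other cubes of the paths that cover $\mathcal C$. On each
path, \eqref{ringe} gives
$$\sum_k\mu_{Q_k}e(f,Q_k)\ls\sum_j\sum_{W\in\mathcal W_j}
(\mu_{Q_0}+\cdots+\mu_{Q_j})\,e(f,W).$$
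On $W\in\mathcal W_j$, the coefficient is at most
$\sum_{\mathcal C}\mu_Q\one_Q$. The cubes $W$ of all the paths together split
into $2\cdot7^n$ packings, so \eqref{unb} follows from Definition \ref{defX}.

Next, we claim that, for every finite family of cubes,
\begin{equation}\label{embX}
\sum_i\lambda_i\ell_{Q_i}^\alpha e(f,Q_i)\ls
\Big\|\Big(\sum_i\lambda_i^d\one_{Q_i}\Big)^{1/d}\Big\|_X.
\end{equation}
By the one-third trick and \eqref{dil}, we may assume that the cubes lie in one
dyadic grid. Since $d\le1$, we may also merge repeated cubes, replacing their
coefficients by the $\ell^d$ sum. We index the coefficients by the cubes and
normalize the right side of \eqref{embX} to be $1$. Then each cube belongs to
one of the families
$$\mathcal F_j:=\{Q:\ 2^{-j-1}<\lambda_Q\|\one_Q\|_X\le2^{-j}\},\qquad j\in\zz_+.$$
By Assumption \ref{A2}, $\mathcal F_j$ has at most $C2^{jv}$ minimal cubes. By
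(i), $\lambda_Q\ell_Q^\alpha\ls2^{-j(1-1/\beta)}\lambda_Q^{1/\beta}$ on
$\mathcal F_j$. Since $d\le1/\beta$, we have
$\|\sum\lambda_Q^{1/\beta}\one_Q\|_{X^\beta}\le1$. Hence, by Lemma \ref{split}
and \eqref{unb}, the left side of \eqref{embX} is at most
$C\sum_j(j+1)2^{-j(1-1/\beta)}$. This proves the claim.

Choose $\kappa<\theta$ with $\kappa+\alpha+n>n/r$. By \eqref{embX} for the
cubes $2^kQ_i$ and by \eqref{dil},
\begin{align*}
\sum_i\lambda_i|Q_i|\ell_{Q_i}^\alpha\sum_{k\ge0}2^{-k\kappa}E(f,2^kQ_i)
&=\sum_{k\ge0}2^{-k(\kappa+\alpha+n)}\sum_i\lambda_i(2^k\ell_{Q_i})^\alpha e(f,2^kQ_i)\\
&\ls\Big\|\Big(\sum_i\lambda_i^d\one_{Q_i}\Big)^{1/d}\Big\|_X.
\end{align*}
For a single cube, this verifies the hypothesis of Proposition \ref{tail}(ii).
Then \eqref{taile} gives (ii).

Finally, assume (iii). By Lemma \ref{obst}(ii), there is a $\phi\in C_c^\infty$
supported in $Q_*$ with $E(I_\alpha\phi,Q_*)>0$. Fix a cube $P$ and let
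$f:=\phi((\cdot-c_P)/\ell_P)$. If $Q$ meets $P$, then
$|Q\cap3P|\ge\min\{|Q|,|P|\}$, and so
$$e(f,Q)\ls|P|\min\{1,\ell_Q/\ell_P\}^{n+s+1}
\le|P|\big(|Q\cap3P|/|P|\big)^{1/r}.$$
Otherwise $e(f,Q)=0$. Let $g:=\sum\lambda_Q\one_Q$, the sum being over a
packing, with $\|g\|_{X^\beta}=1$. Since $r<1$,
$$\sum\lambda_Qe(f,Q)\ls|P|\Big(\fint_{3P}g^r\Big)^{1/r}
\le|P|\Big(\fint_{3P}g^{\beta r}\Big)^{1/(\beta r)}\ls|P|\,\|\one_P\|_X^{-1/\beta}.$$
In the last step, we applied the boundedness of $\mathcal M$ on $X^{1/r}$ to
$g^{\beta r}$. Thus $\|f\|_{JN_{X^\beta,s}}\ls|P|\|\one_P\|_X^{-1/\beta}$. On
the other hand, the packing $\{P\}$ gives
$\|I_\alpha f\|_{JN_{X,s}}\gtrsim\ell_P^\alpha|P|\|\one_P\|_X^{-1}$, and (i)
follows.
\end{proof}

\section{Singular Integrals}\label{s4}

Let $T:C_c^\infty\to L^1_\loc$ be linear, with
$Tg(x)=\int\mathcal K(x,y)g(y)\,dy$ for almost every $x\notin\supp g$. The
kernel is \emph{standard} if $|\mathcal K(x,y)|\ls|x-y|^{-n}$ and, for some
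$\varepsilon>0$ and whenever $|x-x'|\le|x-y|/2$,
$$|\mathcal K(x,y)-\mathcal K(x',y)|+|\mathcal K(y,x)-\mathcal K(y,x')|
\ls\frac{|x-x'|^\varepsilon}{|x-y|^{n+\varepsilon}}.$$
Following Hyt\"onen \cite{Hy}, we call it \emph{non-degenerate} if there is a
$c_0>0$ such that, for all $y\in\rn$ and $t>0$, some $x$ with $|x-y|\ge t$
satisfies $|\mathcal K(x,y)|\ge c_0t^{-n}$. In this section, boundedness means
only the validity of the norm inequality on $C_c^\infty$.

\begin{theorem}\label{sing}
Let $JN^\sigma_{p,q,s}$ be admissible with $p<\infty$.
\begin{enumerate}
\item[\rm(i)] No operator with a non-degenerate standard kernel is bounded on
$JN^\sigma_{p,q,s}$.
\item[\rm(ii)] Let $m\in L^\infty$ be homogeneous of degree $0$. The Fourier
multiplier $T_m$ is bounded on $JN^\sigma_{p,q,s}$ if and only if $m$ is
constant almost everywhere.
\item[\rm(iii)] Let $p\in(1,\infty)$, and let $T:C_c^\infty\to L^p$ be
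invariant of order $0$, with $T(-g)=Tg\ge0$ and $T(f+g)\le Tf+Tg$. If $T$ is
bounded on $JN_p$, then $T\psi$ has compact support for every
$\psi\in C_c^\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\delta,\eta>0$ be small numbers, to be chosen in terms of $\mathcal K$,
$n$ and $s$. Put $\rho:=\delta\eta$, and take $\phi\in C_c^\infty$ supported in
$\frac\rho2Q_*$ with $\phi\ge0$ and $\int\phi=1$. Given a cube $P$, apply the
non-degeneracy with $y:=c_P$ and $t:=\eta\ell_P$. The resulting point satisfies
$t\le|x-y|\ls t$. Let $R_P$ be the cube of edge length $\ell_P/4$ that has $x$
as a vertex and extends away from $y$ in every coordinate. Then $|z-y|\ge t$ on
$R_P$, and $R_P\subset P\setminus\rho P$ if $\delta$ and $\eta$ are small.

The function $g:=\ell_P^{-\tau}T\phi_P$ satisfies
$|g(z)|\ls\ell_P^n|z-y|^{-n}$ on $R_P$. Hence $\fint_{R_P}|g|\ls\log(1/\eta)$,
and a best approximation $\pi$ of $g$ on $R_P$ satisfies
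$|\pi|\le C\log(1/\eta)$ there. Let $R'$ be the subcube of $R_P$ with vertex
$x$ and edge length $\delta t$. By the smoothness of $\mathcal K$, we can fix
$\delta$, independently of $\eta$ and $P$, so that $|g|\ge c_0\eta^{-n}/2$ on
$R'$. Now fix $\eta$ so small that $|g-\pi|\ge1$ on $R'$. Then
$E(g,R_P)\ge(4\delta\eta)^n$ for every $P$, and Lemma \ref{obst}(i) applies.

(ii) Let $T_m$ be bounded, and take $\psi\in C_c^\infty$ with $\int\psi=1$.
Since $T_m\psi\in L^2$, the two parts of Lemma \ref{obst} show that $T_m\psi$
has compact support. So $m\widehat\psi$ agrees almost everywhere with a
continuous function, and the same is true of $m$ near the origin. By
homogeneity, $m$ is constant. The converse is trivial.

(iii) Suppose that some $T\psi$ is not compactly supported. Take $\phi$ and $R$
from Lemma \ref{obst}(ii), and let $f$ be the function of Proposition
\ref{tree} with all signs positive. For $P\in\mathcal T$, sublinearity gives
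$|Tf-m_P^{1/p}T\phi_P|\le\sum_{P'\ne P}T\phi_{P'}$. Therefore
$$\omega(Tf,R_P)\ge m_P^{1/p}\omega(T\phi,R)
-\sum_{P'\ne P}|R_P|^{\frac1p-1}\int_{R_P}T\phi_{P'}.$$
Each term of the last sum equals $|Q|^{1/p-1}\int_QT\phi$ for a cube $Q$ with
$\ell_Q=\ell_R\ell_P/\ell_{P'}$. For any function in $L^p$, such quantities
tend to $0$ as $\ell_Q\to0$ or $\ell_Q\to\infty$, uniformly in $c_Q$. Indeed,
this is clear for functions in $C_c$, and it extends by density and H\"older's
inequality. As $\#\mathcal T$ does not depend on $\Lambda$, a large $\Lambda$
gives $\|Tf\|_{JN_p}\ge\frac12N^{1/p}\omega(T\phi,R)$. Since
$\|f\|_{JN_p}\le C$ and $N$ is arbitrary, $T$ is unbounded.
\end{proof}

\begin{remark}
By (iii), the Littlewood--Paley $g$-function and the Lusin area function of the
Poisson semigroup are unbounded on $JN_p$. The same holds for $\mathcal M$;
on a cube, this last fact is due to \cite{BLO}.
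\end{remark}

\section{Applications}\label{s5}

\subsection{Lorentz Spaces}

Let $p\in(1,\infty)$ and $f\in JN_p$, so that $s=0$ and
$E(f,Q)\le|Q|^{-1/p}\|f\|_{JN_p}$. By \eqref{glue}, the constants $\pi_{2^jQ}$
converge to a limit $f_\infty$ independent of $Q$, and
\begin{equation}\label{mean}
\fint_Q|f-f_\infty|\ls\sum_{j\ge0}E(f,2^jQ).
\end{equation}
For $1/q=1/p-\alpha/n>0$, the operator $I_\alpha$ maps $L^p$ to $L^{q,p}$ and
$L^{p,\infty}$ to $L^{q,\infty}$ (O'Neil \cite{ON}). The space $JN_p$ misses
only the endpoint of the first result.

\begin{theorem}\label{lorentz}
Let $\alpha\in(0,n)$, $p\in(1,n/\alpha)$, $1/q=1/p-\alpha/n$ and
$r\in(0,\infty]$. If $r>p$, then
$$\big\|I_\alpha(|f-f_\infty|)\big\|_{L^{q,r}}\ls\|f\|_{JN_p};$$
in particular, this holds with $L^q$ on the left. If $r\le p$, the inequality
fails even for nonnegative $f\in C_c^\infty$.
\end{theorem}

\begin{proof}
For the estimate, it suffices to take $r\in(p,q)$. Let $\mathcal R_k$ consist
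of the cubes of the $3^n$ grids with $2^k\le\ell_R\le6\cdot2^k$, and put
$$a_k:=\Big(\sum_{R\in\mathcal R_k}\omega(R)^r\Big)^{1/r},\qquad
g_k:=2^{-kn/q}\sum_{R\in\mathcal R_k}\omega(R)\one_R.$$
Since $\tau=-n/p<0$, Theorem \ref{emb} gives $\|a\|_{\ell^r}\ls\|f\|_{JN_p}$.
Let $Q_k(x)$ be the cube with center $x$ and edge length $2^k$. By
\eqref{mean}, the function $g:=I_\alpha(|f-f_\infty|)$ satisfies
$$g(x)\ls\sum_{k\in\zz}2^{k\alpha}\fint_{Q_k(x)}|f-f_\infty|
\ls\sum_{k\in\zz}2^{k\alpha}E(f,Q_k(x))\ls\sum_{k\in\zz}g_k(x).$$
Moreover, $\|g_k\|_{L^\infty}\ls2^{-kn/q}a_k$ and
$\|g_k\|_{L^r}\ls2^{kn(1/r-1/q)}a_k$. Hence the decreasing rearrangement of $g$
satisfies
$$2^{jn/q}g^*(2^{jn})\ls2^{jn(\frac1q-\frac1r)}\sum_{k\le j}\|g_k\|_{L^r}
+2^{jn/q}\sum_{k>j}\|g_k\|_{L^\infty}\ls\sum_k2^{-\delta|j-k|}a_k$$
for some $\delta>0$. Taking the $\ell^r$ norm in $j$ proves the estimate.

Let $r\le p$. Take $f$ from Proposition \ref{tree} with a nonzero $\phi\ge0$,
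positive signs and $\Lambda=2$. Then $I_\alpha f\gtrsim m_P^{1/p}|P|^{-1/q}$ on
each $P\in\mathcal T$. The intervals $(|P|/2,|P|)$ are disjoint, so
$\|I_\alpha f\|^r_{L^{q,r}}\gtrsim\sum_Pm_P^{r/p}\ge N$.
\end{proof}

\subsection{The Endpoint John--Nirenberg Inequality}

For $\sigma=0$, the John--Nirenberg inequality at the critical exponent is only
of weak type \cite{DHKY}. Any positive smoothness makes it of strong type.

\begin{theorem}
Let $p\in[1,\infty)$, $0<\sigma<\min\{n/p,s+1\}$ and $1/q=1/p-\sigma/n$. Then,
for every cube $Q$,
$$\inf_{\pi\in\Ps}\|f-\pi\|_{L^q(Q)}\ls\|f\|_{JN^\sigma_{p,1,s}}.$$
\end{theorem}

\begin{proof}
By scaling, we may take $Q=[0,1)^n$. Here $\tau=-n/q\in(-n,0)$, so
$|R|E(f,R)^q=\omega(R)^q$ for every cube $R$. Combine Lemma \ref{jn}(i) with
Theorem \ref{emb} for $r=q>p$.
\end{proof}

\subsection{Mixed-Norm Lebesgue Spaces}

For $\vec p\in(0,\infty)^n$, the quasi-norm of $L^{\vec p}$ is obtained by
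taking the $L^{p_i}$ quasi-norm in $x_i$ successively for $i=1,\ldots,n$.

\begin{theorem}
Let $n\ge2$, $X:=L^{\vec p}$ and $p_-:=\min_ip_i$, and let $\alpha$, $\beta$,
$d$ and $s$ be as in Theorem \ref{ball}. Then statements {\rm(ii)} and
{\rm(iii)} of that theorem hold if and only if
$\alpha=(1-1/\beta)\sum_i1/p_i$.
\end{theorem}

\begin{proof}
Assumption \ref{A1} is known; see \cite[Section 4.2]{CJY}. Assumption \ref{A2}
holds with $v=\max_ip_i$, by the reverse Minkowski inequality in each variable.
Finally, $\|\one_Q\|_X=\ell_Q^{\sum_i1/p_i}$.
\end{proof}

\subsection{Morrey Spaces}

Let $0<r<p<n/\alpha$ and $\beta:=n/(n-\alpha p)$. The Morrey space $M_r^p$ has
the quasi-norm $\sup_Q|Q|^{1/p-1/r}\|g\|_{L^r(Q)}$. It satisfies Assumption
\ref{A1} and condition (i) of Theorem \ref{ball}, and, for large $s$, the
fractional integral is bounded between the corresponding ball Campanato-type
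spaces \cite[Section 4.1]{CJY}. For disjoint cubes, the conclusion is the
opposite one.

\begin{theorem}\label{morrey}
Let $X:=M_r^p$ with the above parameters, and let $s+1>n/p-\alpha$. Then $\wI$
is not bounded from $JN_{X^\beta,s}$ to $JN_{X,s}$.
\end{theorem}

\begin{proof}
Let $\sigma:=n/p-\alpha$, so that $\|\one_Q\|_{X^\beta}=\ell_Q^\sigma$. If
$\|\sum\lambda_Q\one_Q\|_{X^\beta}\le1$, then $\lambda_Q\le\ell_Q^{-\sigma}$.
Hence $\|f\|_{JN_{X^\beta,s}}\le\|f\|_{JN^\sigma_{1,1,s}}$, and the latter space
is admissible. Take $\phi$ and $R_P$ from Lemma \ref{obst}(ii) for
$T=I_\alpha$, and $f_\epsilon$ from Proposition \ref{tree} for
$JN^\sigma_{1,1,s}$ with $\Lambda=2$. The $f_\epsilon$ are then uniformly
bounded in $JN_{X^\beta,s}$.

Put $\lambda_P:=\ell_P^{-n/p}$. The cubes $R_P$ are disjoint and their edge
lengths are lacunary, so
$$\Big\|\sum_P\lambda_P\one_{R_P}\Big\|_{M_r^p}
\ls\Big\|\sum_P\lambda_P\one_{R_P}\Big\|_{L^{p,\infty}}\ls1.$$
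By \eqref{gap} with $\tau=\sigma-n$, the number
$\lambda_Pe(I_\alpha\phi_P,R_P)$ is a positive constant independent of $P$.
By \eqref{signs}, it follows that
$\mathbb E\|I_\alpha f_\epsilon\|_{JN_{X,s}}\gtrsim\sum_Pm_P=N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLO} \emph{A $BLO$-type John--Nirenberg space and maximal functions},
preprint (December 2026), arXiv:2612.08476.

\bibitem{Br} Yu. Brudnyi, Nonlinear piecewise polynomial approximation and
multivariate $BV$ spaces of a Wiener--L. Young type. I, J. Approx. Theory 218
(2017); arXiv:1511.03971.

\bibitem{CJY} Y. Chen, H. Jia and D. Yang, Boundedness of fractional integrals
on ball Campanato-type function spaces, arXiv:2206.06551.

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev and H. Xu, Nonlinear
approximation and the space $BV(\mathbb R^2)$, Amer. J. Math. 121 (1999),
587--628.

\bibitem{DHKY} G. Dafni, T. Hyt\"onen, R. Korte and H. Yue, The space $JN_p$:
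nontriviality and duality, J. Funct. Anal. 275 (2018), 577--603.

\bibitem{HTY} P. Hu, J. Tao and D. Yang, New John--Nirenberg--Campanato-type
spaces related to both maximal functions and their commutators,
arXiv:2207.00917.

\bibitem{Hy} T. Hyt\"onen, The $L^p$-to-$L^q$ boundedness of commutators with
applications to the Jacobian operator, J. Math. Pures Appl. 156 (2021),
351--391.

\bibitem{HLP} T. Hyt\"onen, M. Lacey and C. P\'erez, Sharp weighted bounds for
the $q$-variation of singular integrals, Bull. Lond. Math. Soc. 45 (2013),
529--540.

\bibitem{J1} H. Jia, J. Tao, D. Yang, W. Yuan and Y. Zhang, Boundedness of
fractional integrals on special John--Nirenberg--Campanato and Hardy-type
spaces via congruent cubes, arXiv:2108.01891.

\bibitem{J2} H. Jia, J. Tao, D. Yang, W. Yuan and Y. Zhang, Boundedness of
Calder\'on--Zygmund operators on special John--Nirenberg--Campanato and
Hardy-type spaces via congruent cubes, arXiv:2108.01517.

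\bibitem{JYYZ} H. Jia, D. Yang, W. Yuan and Y. Zhang, Estimates for
Littlewood--Paley operators on ball Campanato-type function spaces,
arXiv:2108.01559.

\bibitem{JN} F. John and L. Nirenberg, On functions of bounded mean
oscillation, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{KM} J. Kinnunen and K. Myyryl\"ainen, Dyadic John--Nirenberg space,
arXiv:2107.00492.

\bibitem{Le} A. K. Lerner, A pointwise estimate for the local sharp maximal
function with applications to singular integrals, Bull. Lond. Math. Soc. 42
(2010), 843--856.

\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, Duke Math.
J. 30 (1963), 129--142.

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball
quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{TYY} J. Tao, D. Yang and W. Yuan, John--Nirenberg--Campanato spaces,
Nonlinear Anal. 189 (2019), 111584.

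\bibitem{TYYs} J. Tao, D. Yang and W. Yuan, A survey on function spaces of
John--Nirenberg type, Mathematics 9 (2021), 2264.

\bibitem{ZHYY} Y. Zhang, L. Huang, D. Yang and W. Yuan, New ball Campanato-type
function spaces and their applications, J. Geom. Anal. 32 (2022), Paper No. 99.

\end{thebibliography}
\end{document}
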